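# Nonlinear growth of finite-momentum pairing in quenched polarized Fermi gases

Claude

*Autonomous unpublished manuscript*

## Abstract

We follow a three-dimensional polarized Fermi gas beyond the linear stage of its pairing instability after an interaction quench. Within time-dependent mean-field theory we prove the conjecture of Sodemann, Pesin, and MacDonald that such quenches can produce substantial finite-momentum pairing. Wherever the fastest pairing mode has finite momentum, arbitrarily weak generic seeds grow into finite-momentum pairs whose density is independent of the seed strength. For contact interactions and a nondegenerate fastest mode, the gas converges to an exact Fulde-Ferrell soliton whose peak gap equals the linear growth rate. For Gaussian noise and any fixed short but nonzero interaction range, the pair density reached is also independent of the volume. At every polarization we find in closed form an interval of scattering lengths in which only finite-momentum pairing modes grow. The conclusions survive a competing density instability driven by a static interaction, provided that it is the slower one.

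## I. Introduction

Ultracold fermions allow pairing to be studied with independent control of the interaction and the spin populations. A long-standing goal is the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state, in which pairs carry finite momentum [1]. In three dimensions this state is expected to occupy only a sliver of the equilibrium phase diagram [2].

Interaction quenches offer another route. Babadi *et al.* [3] noticed that at sufficient imbalance the fastest growing pair fluctuation has finite momentum. Sodemann, Pesin, and MacDonald [4], using the Cooperon approach of Pekker *et al.* [5], found numerically that this happens over a large region near a Feshbach resonance. They conjectured that a quench into this region could create substantial finite-momentum pairing, with the caveat that density instabilities compete with it. A linear calculation cannot decide this question, because it does not say whether the growth continues to an amplitude that survives as the seed is made weaker.

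The nonlinear dynamics is well understood when the gap is uniform. Barankov, Levitov, and Spivak [6] found that it grows into a soliton in time, and Yuzbashyan [7] related such solitons to unstable modes in general. Tomadin *et al.* [8] treated polarized gases with zero-momentum pairs, where pairing disappears above a critical imbalance. Uniform solutions can, however, be unstable to spatial modulations [9]. FFLO quenches have also been examined in an order-parameter model [10] and numerically in one dimension [11]. We know of no earlier derivation of nonlinear finite-momentum pairing from the inhomogeneous microscopic mean-field equations in three dimensions.

Here we give one. We find that throughout the finite-momentum region the pair density reaches a value independent of the seed strength, and that it is then concentrated on the fastest growing momenta. Our general strategy for passing from linear to nonlinear instability comes from Guo and Strauss, Guo and Hwang, and Grenier [12,13]. Two obstacles are specific to this problem. The contact interaction is singular, and a large noisy sample always contains regions where the perturbation is not small.

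Section II establishes the properties of the linear modes. Section III treats their nonlinear growth from periodic seeds, and Sec. IV treats noise in an arbitrarily large volume. Section V adds the competing density and spin modes. Section VI summarizes the results and their limitations.

## II. Pairing instabilities

We set $\hbar=m=1$, measure lengths in units of $k_F^{-1}$, and write $\int_k=\int d^3k/(2\pi)^3$. The density matrix of the Nambu spinor $(\psi_\uparrow,\psi_\downarrow^\dagger)$ obeys

$$
i\partial_t\Gamma=[H_0+V,\Gamma],\qquad H_0=\tfrac12\,{\rm diag}(-\nabla^2,\nabla^2). \tag{1}
$$

We write $\Gamma=\Gamma_0+X$, where $\Gamma_0={\rm diag}(n_\uparrow,1-n_\downarrow)$ is the ideal gas with Fermi momenta $k_\uparrow>k_\downarrow$.

The gas is infinite, and $X$ has an arbitrary spatial period $L$. Its component $X_P(k)$ takes momentum $k-P/2$ to $k+P/2$, with $k$ continuous and $P$ in the lattice $\Lambda=(2\pi/L)\mathbb Z^3$. The off-diagonal block $\alpha=X_{12}$ is the pair wave function, and

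$$\Pi_P=\|\alpha_P\|^2=\int_k|\alpha_P(k)|^2$$

is the density of coherent pairs of momentum $P$.

The mean field is off-diagonal, $V_{12,P}(k)=f(k)\Delta_P$, with $f=e^{-\ell^2k^2}$ and

$$
\frac{\Delta_P}{4\pi a}=\int_k f\Big(\alpha_P+\frac{f\Delta_P}{k^2}\Big). \tag{2}
$$

Here $a$ is the scattering length and $\ell\ge0$ is the range. For $\ell>0$, Eq. (2) reads $\Delta_P=g\int_kf\alpha_P$, with $g^{-1}=(4\pi a)^{-1}-\int_kf^2/k^2$. We take $\ell$ small enough that $g<0$ and $f^2\ge1/2$ for $k\le2k_\uparrow$.

The pair block of Eq. (1) is

$$
(i\partial_t-e)\alpha_P=Nf\Delta_P+S_P, \tag{3}
$$

where $e=k^2+P^2/4$, $N=1-n_\uparrow(k+P/2)-n_\downarrow(k-P/2)$, and $S=[V,X]_{12}$. The Laplace transform $\hat\Delta(z)=\int_0^\infty e^{izt}\Delta\,dt$ gives

$$
\hat\Delta_P=C\int_k f\,\frac{i\alpha_P(0)+\hat S_P}{z-e},\qquad
C^{-1}\equiv D(z,P)=\frac1{4\pi a}-\int_kf^2\Big(\frac N{z-e}+\frac1{k^2}\Big). \tag{4}
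$$

At $\ell=0$, $C$ is the Cooperon of Refs. [4,5], with $z$ the absolute pair energy. In that case Eq. (4) defines Eq. (2) for square-integrable data.

Three properties of $D$ will be needed.

*For each $P$ there is at most one zero $z_P$ in the upper half plane, and it is simple.* With $\mu=(k_\uparrow^2+k_\downarrow^2)/2$ we have $N(e-\mu)\ge0$. Suppose that $z_1,z_2$ are two zeros, counted with multiplicity. The third divided difference of $(z-\mu)D$ at $z_1,z_2,\bar z_1,\bar z_2$ must then vanish. By Eq. (4), however, it equals

$$\int_k \frac{f^2N(e-\mu)}{|z_1-e|^2|z_2-e|^2}>0 .$$

We define $\gamma(P)={\rm Im}\,z_P$, with $\gamma(P)=0$ if there is no such zero, and $\gamma_M=\max_P\gamma(P)$.

*The zeros lie in a bounded set.* We have ${\rm Im}\,D={\rm Im}\,z\int_kNf^2/|z-e|^2$. This is positive for $|P|\ge k_\uparrow+k_\downarrow$, where $N\ge0$. For smaller $P$, $N=1$ outside the ball $k\le2k_\uparrow$, and the integral of $Nf^2$ over this ball is at least twice the majority density. Hence ${\rm Im}\,D>0$ at large $|z|$, uniformly in $P$ and $\ell$. Hurwitz's theorem then shows that $\gamma$ is jointly continuous in $P$ and $\ell\geq0$.

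*The Cooperon is uniformly bounded away from its pole.* Let $w=z-P^2/4$. If ${\rm Im}\,z\ge\lambda>0$ and $z$ stays a fixed distance from $z_P$, then

$$
|C|\le A|w|^{-1/2}\quad(\ell=0),\qquad |C|\le A\quad(\ell>0), \tag{5}
$$

uniformly in $P$. Here and below, $A$ denotes a constant. For large $|w|$, Eq. (5) follows from $4\pi D=1/a+i\sqrt w+O(1/\lambda)$ at $\ell=0$, and from $D\to1/g$ at $\ell>0$. For bounded $w$ and large $P$, $D$ tends to its vacuum value, whose imaginary part is positive. Compactness covers the remaining values.

The region dominated by finite-momentum pairing is defined by

$$
\gamma_M>\gamma(0). \tag{6}
$$

If Eq. (6) holds at $\ell=0$, it holds for all small $\ell$. To make our conclusions independent of numerical input, we exhibit part of this region in closed form. Let $\bar k=(k_\uparrow+k_\downarrow)/2$ and $x=(k_\uparrow-k_\downarrow)/2\bar k$. *At $\ell=0$ we have $\gamma_M>0=\gamma(0)$ whenever*

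$$
2+2\ln x<\frac{\pi}{\bar k a}\le4-\ln\Big(\frac4{x^2}-1\Big). \tag{7}
$$

The width of this interval is $2-\ln(4-x^2)$, which is positive at every polarization $\delta=(3x+x^3)/(1+3x^2)$ between 0 and 1. At unitarity the interval covers $0.678\le\delta\le0.820$.

To derive Eq. (7), put $p=|P|/2\le x\bar k$ and $w=s^2$. Since $N=0$ for $k_\downarrow+p<k<k_\uparrow-p$, $D$ is real and analytic for $s$ in this interval. The standard Fermi-sphere integral gives

$$
4\pi^2D=\frac\pi a-\sum_\sigma\Big[k_\sigma+\frac{F_\sigma(s+p)-F_\sigma(s-p)}{4p}\Big],\qquad
F_\sigma(y)=(k_\sigma^2-y^2)\ln\Big|\frac{k_\sigma+y}{k_\sigma-y}\Big|. \tag{8}
$$

The two inequalities (7) say that $D(s=\bar k)$ is positive at $p=x\bar k$ and nonpositive at $p=0$.

If there were a complex zero $z$ at $P=0$, the second divided difference at $z,\bar z,\bar k^2$ would give

$$D(\bar k^2,0)=|z-\bar k^2|^2\int_k\frac{N}{|z-e|^2(e-\bar k^2)}>0 .$$

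This contradicts Eq. (7), so $\gamma(0)=0$.

Next let $M(p)$ be the minimum of $D$ over $k_\downarrow+p\le s\le k_\uparrow-p$. For $p<x\bar k$ it is attained in the interior. At $p=0$ this is because $D\to+\infty$ at both ends. At $p>0$ it is because $\partial_sD$ tends to $-\infty$ at the lower end and to $+\infty$ at the upper end.

The function $M$ is continuous for $p>0$, and $M(0)\le0<M(x\bar k)$. There is therefore a largest $p_1<x\bar k$ with $M(p_1)\le0$. By continuity, $D$ vanishes at the interior minimum for $p=p_1$. By Hurwitz's theorem a nearby zero persists for $p$ slightly above $p_1$, and it cannot be real because $M(p)>0$. Since zeros come in conjugate pairs, $\gamma_M>0$.

We finally need bounds on the linearized evolution $\mathcal L(t)$. This is the semigroup whose resolvent is given by Eqs. (3) and (4) with $S=0$. It preserves the norms of the diagonal blocks. For any $\lambda>\gamma_M$, and uniformly in $P$,

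$$
e^{-\lambda t}\|\alpha_P(t)\|+\Big(\int_0^\infty e^{-2\lambda t'}|\Delta_P|^2dt'\Big)^{1/2}\le A\|\alpha_P(0)\|. \tag{9}
$$

To prove this, remove the phase $e^{-iP^2t/4}$. Then $\hat\Delta=C\hat y$, where $y(t)=\int_kf\alpha_P(0)e^{-ik^2t}$, and

$$
\alpha_P(t)=e^{-ik^2t}\Big[\alpha_P(0)-iNf\int_0^te^{ik^2t'}\Delta(t')\,dt'\Big]. \tag{10}
$$

For $\ell>0$ we have $|y|\le\|f\|\,\|\alpha_P(0)\|$. Equation (9) then follows from Eqs. (5) and (10) and Plancherel's theorem.

For $\ell=0$ we use the norms $|u|_\pm^2=\int|\tilde u(\omega)|^2|\omega|^{\pm1/2}d\omega$, where $\tilde u$ is the Fourier transform in time. The Hilbert transform is bounded on $L^2(|\omega|^\nu d\omega)$ for $|\nu|<1$ [14]. Multiplication by a step function of time is therefore bounded in both norms. By superposition, so is multiplication by any function that vanishes at $-\infty$, with a bound proportional to its total variation.

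The density of states $\sqrt\omega/4\pi^2$ gives $|y|_-\le\|\alpha_P(0)\|$. Up to a constant, the same bound holds for $\Theta(t)e^{-\lambda t}y$. Equation (5) then yields

$$\int_{{\rm Im}\,w=\lambda}|w|^{1/2}|\hat\Delta|^2\,|dw|\le A\|\alpha_P(0)\|^2 .$$

This controls both the $L^2$ norm and the $|\cdot|_+$ norm of $e^{-\lambda t}\Delta$. The same density of states bounds the norm of the integral in Eq. (10) by $|1_{[0,t]}\Delta|_+\le Ae^{\lambda t}|e^{-\lambda t'}\Delta|_+$. This proves Eq. (9).

The growing modes can be split off in the same way. For any $0<\gamma_1<\gamma_2$,

$$
\alpha_P(t)=1_{\{\gamma(P)\ge\gamma_1\}}\,c_P\phi_P\,e^{-iz_Pt}+O(e^{\gamma_2t})\|\alpha_P(0)\|, \tag{11}
$$

$$\phi_P=\frac{Nf}{z_P-e},\qquad c_P=\frac1{\partial_zD(z_P)}\int_k\frac{f\alpha_P(0)}{z_P-e}.$$

The remainder is uniform in $P$, and the time integral of the modulus of its gap obeys the same bound. For $\gamma(P)<\gamma_1$, the proof of Eq. (9) applies with $\lambda=\gamma_2$. On the compact set $\gamma(P)\ge\gamma_1$, subtracting $c_P\phi_P$ from the initial data cancels the pole in Eq. (4), and the proof applies with $\lambda=\gamma_1/2$.

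From now on we assume Eq. (6) and fix $\lambda=\frac54\gamma_M$ and $\kappa=\frac34\gamma_M$, so that $\lambda<2\kappa$.

## III. Nonlinear pairing from periodic seeds

At $\ell=0$ each unstable mode extends to an exact nonlinear solution. For a single $P$, Eq. (1) separates into $2\times2$ blocks,

$$i\dot\alpha=e\alpha+\Delta Z,\qquad \dot Z=4\,{\rm Im}(\Delta^*\alpha),$$

where $Z=\Gamma_{22}-\Gamma_{11}$ equals $N$ in the ideal gas. Write $z_P=\omega+i\gamma$, $\xi=e-\omega$, and $b(t)=\gamma\,{\rm sech}\,\gamma(t-t_0)$. Since $\ddot b=\gamma^2b-2b^3$, substitution shows that these equations are solved by

$$
\Delta_P=b\,e^{i\vartheta-i\omega t},\qquad
\alpha_P=-N\frac{\xi b+i\dot b}{\xi^2+\gamma^2}\,e^{i\vartheta-i\omega t},\qquad
Z=N\Big(1-\frac{2b^2}{\xi^2+\gamma^2}\Big). \tag{12}
$$

In the gap equation (2), the terms proportional to $b$ and $\dot b$ are the real and imaginary parts of $D(z_P)=0$. Equation (12) is the soliton of Refs. [6,7] carried over to finite momentum. Its gap is a Fulde-Ferrell plane wave of peak amplitude $\gamma(P)$.

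We now consider a general seed, which may contain pair, density, and longitudinal spin fluctuations at all wavevectors in $\Lambda$. Define $\|X\|_1=\sum_P\|X_P\|$, and let $X(0)=\varepsilon Y+O(\varepsilon^2)$ in this norm.

Let $\gamma_\Lambda$ be the largest growth rate on $\Lambda$, and $\mathcal S$ the set of momenta that attain it. We take $L$ large enough that $\gamma_\Lambda>\max\{\gamma(0),\kappa\}$, so that $0\notin\mathcal S$. We assume only that the amplitudes $c_P$ of $Y$ do not all vanish on $\mathcal S$, and define a time $T$ by

$$\varepsilon e^{\gamma_\Lambda T}\sum_{P\in\mathcal S}|c_P|\,\|\phi_P\|=\theta .$$

Our first main result holds for $\ell\ge0$.

*There is a $\theta_0>0$, independent of $\varepsilon$, $Y$, and $L$, such that for each $0<\theta\le\theta_0$ and all sufficiently small $\varepsilon$,*

$$
\sum_{P\in\mathcal S}\Pi_P^{1/2}(T)=\theta+O(\theta^3),\qquad
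\sum_{P\notin\mathcal S}\Pi_P^{1/2}(T)=O(\theta^3). \tag{13}
$$

*Suppose in addition that $\ell=0$ and that only one $c_P$ on $\mathcal S$ is nonzero. Let $X^{\rm sol}$ be the soliton (12) with $\vartheta=\arg c_P$ and $t_0=\gamma_\Lambda^{-1}\ln[2\gamma_\Lambda/(\varepsilon|c_P|)]$. Then for every fixed $\tau$,*

$$
\sup_{0\le t\le t_0+\tau}\|X-X^{\rm sol}\|_1+\int_0^{t_0+\tau}\sum_{P'}|\Delta_{P'}-\Delta^{\rm sol}_{P'}|\,dt\;\longrightarrow\;0\qquad(\varepsilon\to0). \tag{14}
$$

To prove this, we regard a trajectory as consisting of $X$ together with its gap, and write Eq. (1) as

$$X=X^{\rm lin}+B(X,X),\qquad B(X,X')=-i\int_0^t\mathcal L(t-t')[V_X,X'](t')\,dt',$$

with $X^{\rm lin}=\mathcal L(t)X(0)$. Let $v_X=\sum_P|\Delta_P|$ and $Q_X(t)=\int_0^tv_X\,dt'$, and introduce the norm

$$\|X\|_T=\sup_{0\le t\le T}e^{\kappa(T-t)}\big[\|X(t)\|_1+Q_X(t)\big].$$

Multiplication by a plane wave only shifts the arguments of $X'_P(k)$, so $\|[V_X,X']\|_1\le4v_X\|X'\|_1$. Summing Eq. (9) over $P$ gives

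$$\|B(t)\|_1+Q_B(t)\le A_0\int_0^te^{\lambda(t-t')}v_X(t')\|X'(t')\|_1\,dt' ,$$

with $A_0$ independent of $L$. An integration by parts gives

$$\int_0^te^{(\lambda-\kappa)(t-t')}v_X\,dt'\le\Big(1+\frac{\lambda-\kappa}{2\kappa-\lambda}\Big)e^{-\kappa(T-t)}\|X\|_T .$$

The factor in parentheses equals 3. For every $T$ we therefore have

$$
\|B(X,X')\|_T\le3A_0\|X\|_T\|X'\|_T . \tag{15}
$$

Only finitely many points of $\Lambda$ are unstable. We can thus choose $\kappa<\gamma_1<\gamma_2<\gamma_\Lambda$ so that Eq. (11) separates exactly the modes in $\mathcal S$. These modes contribute at most $A_1\theta$ to $\|X^{\rm lin}\|_T$. The constant $A_1$ is independent of $L$ and $Y$, because $\|\phi_P\|$ is bounded below where $\gamma(P)\ge\kappa$. The rest of $X^{\rm lin}$ has norm $O(\varepsilon e^{\gamma_2T}+\varepsilon^2e^{\lambda T})$, which vanishes as $\varepsilon\to0$.

Choose $\theta_0=1/(48A_0A_1)$. For small $\varepsilon$ we have $\|X^{\rm lin}\|_T\le2A_1\theta$. By Eq. (15), the map $X\mapsto X^{\rm lin}+B(X,X)$ then sends the ball of radius $4A_1\theta$ into itself, with Lipschitz constant at most $1/2$. The solution exists up to time $T$ and lies in this ball.

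The diagonal blocks of $X^{\rm lin}$ vanish with $\varepsilon$, so those of $X$ are $O(\theta^2)$. The pair block of $[V,X]$ contains one factor of a diagonal block. Equation (15) therefore gives $\alpha-\alpha^{\rm lin}=O(\theta^3)$, which proves Eq. (13).

To go beyond $T$, consider an interval of length $\tau'\le1$ with the norm $\sup\|X\|_1+\tau'^{-1/2}\int v_X\,dt$. By Eq. (9) and the Cauchy-Schwarz inequality, $\mathcal L$ is bounded in this norm uniformly in $\tau'$, and $B$ has norm $O(\sqrt{\tau'})$. A second contraction argument gives local existence, uniqueness, and Lipschitz dependence on data of any size. The step $\tau'$ depends only on that size.

The soliton in Eq. (14) has initial pair wave function $\varepsilon c_P\phi_P+O(\varepsilon^3)$ and initial diagonal blocks $O(\varepsilon^2)$. It is thus one of the solutions just constructed, with the same leading growing part as $X$. The first contraction gives $\|X-X^{\rm sol}\|_T\to0$. The interval from $T$ to $t_0+\tau$ has a length independent of $\varepsilon$, and the soliton has bounded norm. A fixed number of short steps therefore proves Eq. (14).

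The single-mode condition becomes generic once the symmetry of the box is broken. With twisted boundary conditions the pair momenta lie in $P_0+\Lambda$, and the proof is unchanged. At $\ell=0$, $\gamma$ is an analytic function of $|P|$ wherever it is positive, because the zero is simple. It is not constant on any such interval, since it vanishes at the upper end. Its positive level sets are therefore countable, and two unstable momenta have equal rates only for a set of $P_0$ of measure zero. For almost every twist, then, every seed that overlaps the fastest mode produces the soliton in the limit $\varepsilon\to0$.

The growth rates computed in Ref. [4], which are of the order of the Fermi energy near resonance, are consequently also peak gaps. A number is easily obtained at weak coupling. Continuing Eq. (8) to $p=x\bar k$ and $s=\bar k(1+i\beta x)$ gives, for $x\to0$, the pole condition

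$$\frac\pi{\bar ka}=2+2\ln\frac x2+\ln(4+\beta^2)+\beta\arctan\frac2\beta,\qquad \gamma=\beta(\epsilon_{F\uparrow}-\epsilon_{F\downarrow}).$$

At the upper edge of the interval (7), the last two terms sum to 2, so $\beta\approx0.42$. At this point $\epsilon_{F\uparrow}-\epsilon_{F\downarrow}$ equals the gap $\Delta_0$ of the balanced gas, and zero-momentum pairing has just disappeared [8]. The fastest finite-momentum soliton still reaches a gap above $0.4\Delta_0$.

## IV. Nonlinear pairing from noise

In Sec. III the required smallness of $\varepsilon$ depends on $L$. A macroscopic cloud corresponds to the opposite order of limits, in which a whole shell of nearly degenerate modes grows at once. We treat this case at fixed $\ell>0$.

We prepare the gas by a weak random kick,

$$\Gamma(0)=e^{-i\varepsilon W}\Gamma_0\,e^{i\varepsilon W},\qquad W_P(k)=f(k)\,\eta_P .$$

Here $\eta(r)$ is a centered, stationary Gaussian field of Hermitian $2\times2$ matrices, with period $L$ and variance bounded independently of $L$. Its pair component has $\mathbb E|\eta_{12,P}|^2=J(P)/L^3$, with $J$ continuous and positive. The noise need not favor finite momenta.

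Choose any $\gamma_1$ with $\max\{\gamma(0),\kappa\}<\gamma_1<\gamma_M$, and now let $\mathcal S=\{P\in\Lambda:\gamma(P)\ge\gamma_1\}$. This shell excludes a neighborhood of $P=0$. It shrinks to the fastest momenta as $\gamma_1\to\gamma_M$. Our second main result is the following.

*There is a $\theta_0>0$, depending only on $a$, $\delta$, and $\ell$, with this property. For each $0<\theta\le\theta_0$ there are $\varepsilon_0$ and $L_0$ such that, for all $\varepsilon\le\varepsilon_0$ and all $L\ge L_0$,*

$$
\sum_{P\in\mathcal S}\mathbb E\,\Pi_P(T)=\theta^2\big[1+O(\theta^2)\big],\qquad
\sum_{P\notin\mathcal S}\mathbb E\,\Pi_P(T)=O(\theta^6) \tag{16}
$$

*at a time $T$ of order $\ln(1/\varepsilon)$. All bounds are uniform in $L$.*

A fixed fraction of the atoms therefore pairs at finite momentum, however weak the noise and however large the cloud.

For the proof we use the trace per unit volume, $\|X\|^2=\sum_P\|X_P\|^2$, and its average $\|X\|_2^2=\mathbb E\|X\|^2$. Equation (2) gives

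$$\|V_X\|\le G\|X\|,\qquad G=|g|\,\|f\|^2 .$$

At fixed $L$ the Bloch matrices of $V_X$ are uniformly square summable, so $V_X$ is also a bounded operator and Eq. (1) is locally solvable. Since $0\le\Gamma\le1$ and $d\|X\|/dt\le2G\|X\|$, the solution exists for all times.

We first fix $T$. To first order in $\varepsilon$ the seed has $\alpha_P(0)=-iNf\eta_{12,P}$, so $c_P=-i\eta_{12,P}/[g\,\partial_zD(z_P)]$. Define $T$ by $\varepsilon\sigma(T)=\theta$, where

$$\sigma^2(t)=\sum_{P\in\mathcal S}\mathbb E|c_P|^2\,\|\phi_P\|^2e^{2\gamma(P)t}.$$

Take $\gamma_1<\gamma_2<\gamma_3<\gamma_M$. For large $L$, the open set $\gamma(P)>\gamma_3$ contains a number of lattice points proportional to $L^3$. Hence $A^{-1}e^{\gamma_3t}\le\sigma(t)\le Ae^{\gamma_Mt}$, uniformly in $L$.

It follows that $T$ is of order $\ln(1/\varepsilon)$ and that $\varepsilon e^{\gamma_2T}=o(1)$. Here $o(1)$ denotes a quantity that vanishes with $\varepsilon$ uniformly in $L$. We also have $\sigma(t)\le e^{-\kappa(T-t)}\sigma(T)$. By Eq. (11), the first-order solution $X_1$ therefore satisfies

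$$
\varepsilon\|X_1(t)\|_2\le2\theta\,e^{-\kappa(T-t)}, \tag{17}
$$

and its diagonal blocks contribute only $o(1)\,e^{-\kappa(T-t)}$.

Following Grenier [13], we build an approximate solution $X^{\rm app}=\sum_{n=1}^K\varepsilon^nX_n$, with

$$X_n=\mathcal L(t)X_n(0)+\sum_{j+l=n}B(X_j,X_l),\qquad X_n(0)=\frac{(-i)^n}{n!}\,{\rm ad}_W^n\Gamma_0 .$$

The products cannot be estimated by their maxima, which diverge with $L$. Instead we use the fact that $X_n$ is a stationary polynomial of degree $n$ in the noise.

Gaussian hypercontractivity [15] states that a polynomial $F$ of degree at most $n$ obeys $(\mathbb E|F|^4)^{1/4}\le3^{n/2}(\mathbb E|F|^2)^{1/2}$. Minkowski's inequality extends this to polynomials with values in a Hilbert space. Let $\Delta(r)$ be a field of degree $j$ and $O(r,r')$ a kernel of degree $l$, jointly stationary. The Cauchy-Schwarz inequality then gives

$$
\|\Delta O\|_2^2=\mathbb E\Big[|\Delta(0)|^2\!\int d^3r\,|O(0,r)|^2\Big]\le3^{j+l}\,\mathbb E|\Delta(0)|^2\;\|O\|_2^2 . \tag{18}
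$$

The operator with components $f(k)\Delta_P$ is a Gaussian average over $y$ of $e^{y\cdot\nabla/2}\Delta\,e^{y\cdot\nabla/2}$. Translations preserve norms and stationarity, so Eq. (18) applies to this operator too. Products in the opposite order follow by taking adjoints. Uniformly in $L$, we obtain

$$\|[V_{X_j},X_l]\|_2\le A_{jl}\|X_j\|_2\|X_l\|_2 ,$$

and in the same way $\|X_n(0)\|_2$ is bounded.

Equation (9) holds for each $P$, and hence in the norm $\|\cdot\|_2$. Since $n\kappa>\lambda$ for $n\ge2$, induction from Eq. (17) gives

$$
\varepsilon^n\|X_n(t)\|_2\le A_n\theta^n e^{-n\kappa(T-t)} . \tag{19}
$$

The initial values contribute only $O[(\varepsilon e^{\kappa T})^n]=o(1)$ to the prefactor. The constants $A_n$ can therefore be chosen independently of the noise spectrum and of $\gamma_1$.

The remainder $R=X-X^{\rm app}$ obeys exactly

$$i\partial_tR=[H_0+V_{X^{\rm app}},R]+[V_R,\Gamma]+\sum_{\substack{j,l\le K\\ j+l>K}}\varepsilon^{j+l}[V_{X_j},X_l].$$

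The first term generates a unitary conjugation. It leaves $\|R\|$ unchanged, however large the approximate gap is locally. The second has norm at most $2G\|R\|$, because the Pauli principle gives $0\le\Gamma\le1$. Together these two facts control the rare regions of large amplitude.

Choose $K\ge2$ with $(K+1)\kappa>2G$. Taylor's formula gives $\|R(0)\|_2\le\varepsilon^{K+1}\|X_{K+1}(0)\|_2$. Gronwall's inequality and Eq. (19) then yield, for $\theta\le1$,

$$\|R(T)\|_2\le e^{2GT}\|R(0)\|_2+A\theta^{K+1}\!\int_0^T\!e^{[2G-(K+1)\kappa](T-t)}dt\le o(1)+A'\theta^{K+1}.$$

Finally, the pair block of $\varepsilon^2X_2$ is $o(1)$, because its source contains a diagonal block of $X_1$. For small $\varepsilon$ we conclude that

$$\alpha_P(T)=1_{\{P\in\mathcal S\}}\,\varepsilon c_P\phi_Pe^{-iz_PT}+O(\theta^3)$$

in the norm $\|\cdot\|_2$. The first term has norm $\theta$, which proves Eq. (16).

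## V. Density and spin instabilities

So far the densities have responded only to the pair field. Both proofs show that the diagonal blocks of $X$ are $O(\theta^2)$ at time $T$, which is second order in the pair amplitude. We now allow these blocks to have instabilities of their own.

We add a static interaction between opposite spins, of arbitrary strength and sign $u$, with any fixed Gaussian form factor $h(k)$. For wavevectors $q\ne0$ it contributes

$$V_{11,q}=uh\rho_{\downarrow q},\qquad V_{22,q}=-uh\rho_{\uparrow q},\qquad
\rho_{\uparrow q}=\int_khX_{11,q},\qquad\rho_{\downarrow q}=-\int_khX_{22,q}.$$

As in the Cooperon of Refs. [4,5], the uniform self-energy is omitted.

The linear pairing problem is unchanged. The density and longitudinal spin modes are the zeros of

$$
1-u^2\chi_\uparrow\chi_\downarrow,\qquad
\chi_\sigma(z,q)=\int_kh^2\,\frac{n_\sigma(k-q/2)-n_\sigma(k+q/2)}{z-k\cdot q}. \tag{20}
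$$

For $h\to1$ this is the random-phase denominator of Ref. [4], with a static vertex. Let $\gamma_D$ be the largest growth rate of these modes, or zero if they are stable.

*Equations (13) and (14) remain valid if $\gamma_D<\gamma_\Lambda$, and Eq. (16) remains valid if $\gamma_D<\gamma_M$. The constants now also depend on $u$ and $h$.*

To see this, choose $\gamma_2>\gamma_D$ in the preceding proofs. For ${\rm Im}\,z\ge\gamma_2$, the functions $\chi_\sigma$ are bounded and vanish as $|z|+|q|\to\infty$. The determinant (20) is thus uniformly bounded away from zero.

The freely streaming densities are bounded by $\|h\|\,\|X_q(0)\|$. Plancherel's theorem, applied as for $\ell>0$ in Sec. II, then gives Eq. (9) for the diagonal blocks and $\rho_\sigma$, with $\gamma_2$ in place of $\lambda$. Their linear evolution is therefore absorbed into the $o(1)$ terms of both proofs.

The nonlinear estimates need only two changes. In Sec. III we add $|u|\sum_{\sigma,q}|\rho_{\sigma q}|$ to $v_X$. In Sec. IV we add $|u|\,\|h\|^2$ to $G$, and Eq. (18) applies to $h$ as it does to $f$. Every nonlinear source of $\alpha$ still contains one diagonal factor. The soliton remains exact, because its diagonal blocks have no component with $q\neq0$. All the remaining steps are the same.

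The gas may thus lie inside the region of linear phase separation and still develop finite-momentum pairs first. It suffices that pairing has the larger growth rate, whichever instability boundary is crossed first as the scattering length is varied.

## VI. Summary

The finite-momentum pairing instability of a quenched polarized gas persists into the nonlinear regime. Throughout the region (6), arbitrarily weak generic seeds produce a density of finite-momentum pairs that does not vanish with the seed. This establishes the conjecture of Ref. [4] within the mean-field theory of pairing on which it was based. Equation (7) gives explicit parameters at every polarization, including a range of polarizations at unitarity.

For contact interactions and a nondegenerate fastest mode, the outcome is known exactly. It is a Fulde-Ferrell pulse whose height is the imaginary part of the Cooperon pole. For a noisy gas with nonzero interaction range, the pairs occupy a shell in momentum space, and the bounds hold uniformly in the volume.

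The results concern collisionless dynamics at zero temperature, with prescribed seeds that contain no transverse spin fluctuations. They do not address quantum fluctuations, heating, or the survival of the pairs at late times. We have not evaluated $\theta_0$, and in Sec. IV we have not shown that it stays finite as $\ell\to0$. Section V treats a static density interaction rather than the frequency-dependent vertex of Ref. [4].

## References

[1] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964); A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).

[2] L. Radzihovsky and D. E. Sheehy, Rep. Prog. Phys. **73**, 076501 (2010).

[3] M. Babadi, D. Pekker, R. Sensarma, A. Georges, and E. Demler, arXiv:0908.3483.

[4] I. Sodemann, D. A. Pesin, and A. H. MacDonald, arXiv:1201.2972.

[5] D. Pekker *et al.*, Phys. Rev. Lett. **106**, 050402 (2011).

[6] R. A. Barankov, L. S. Levitov, and B. Z. Spivak, Phys. Rev. Lett. **93**, 160401 (2004).

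[7] E. A. Yuzbashyan, arXiv:0807.3181.

[8] A. Tomadin, M. Polini, M. P. Tosi, and R. Fazio, arXiv:0711.2384.

[9] A. Dutta and J. K. Bhattacharjee, arXiv:1302.1706.

[10] See Ref. [9], *Dynamical Structure Factor of Fulde-Ferrell-Larkin-Ovchinnikov Superconductors*, for the order-parameter model. The spatial instability of uniform solutions is due to M. Dzero, E. A. Yuzbashyan, and B. L. Altshuler, Europhys. Lett. **85**, 20004 (2009); see also M. Roy Choudhury, S. S. Bakshi, P. Majumdar, and A. Ghosal, arXiv:2609.13426.

[11] L. Riegger, G. Orso, and F. Heidrich-Meisner, arXiv:1412.0507.

[12] Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. **48**, 861 (1995); Y. Guo and H. J. Hwang, Proc. Am. Math. Soc. **135**, 2855 (2007).

[13] E. Grenier, Commun. Pure Appl. Math. **53**, 1067 (2000).

[14] R. Hunt, B. Muckenhoupt, and R. Wheeden, Trans. Am. Math. Soc. **176**, 227 (1973).

[15] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chap. 5.
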